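# Zhukovsky's conjecture for a compressible fluid, and convergence to a single equilibrium in the presence of vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a free rigid body whose cavity contains a viscous compressible fluid. We prove that every finite-energy weak solution, of any size, approaches the set of permanent rotations. If one limit state is free of vacuum, the solution converges to that state, with a rate. This is always the case when the pressure obeys Boyle's law at low density.

When vacuum forms, the fluid can split into separate lakes, and equilibria come in continua. We prove that the mass flux across dry regions is integrable in time. It follows that every finite-energy weak solution of the isentropic Navier–Stokes equations in a container with a smooth potential force converges to a single equilibrium, with no condition on the level sets of the potential. We obtain the same conclusion for sufficiently heavy asymmetric free bodies.

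## 1. Background and results

### 1.1 What was known

Zhukovsky predicted that a free body filled with a viscous fluid ends up rotating uniformly, as one rigid body, about a principal axis. For an incompressible liquid this was proved for all Leray–Hopf solutions by Disser, Galdi, Mazzone and Zunino [2] and Galdi [7]; see also [15]. These proofs use the eventual smoothness of weak solutions.

For a compressible fluid, eventual smoothness is not available. Galdi, Mácha and Nečasová proved convergence for small smooth data, small Mach number and suitable mass distributions [9]. They then constructed weak solutions for arbitrary data, and wrote that the corresponding study of the long-time behavior "appears, currently, out of reach" [10].

A related question has been open even for a fixed container with a potential force. Feireisl–Petzeltová [6] and Novotný–Straškraba [17] showed that weak solutions approach the set of equilibria. Convergence follows when the equilibrium is unique, for example when the upper level sets of the potential are connected. It is exponential when the equilibrium density is positive [13, 18]. With several wells, however, there can be a continuum of equilibria with the same mass and energy [3]. Březina, Feireisl and Novotný [1] call the case of a continuum of equilibria "an outstanding open problem".

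This paper addresses both questions.

### 1.2 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded connected $C^2$ domain. Integrals without a domain are over $\Omega$, and $\|\cdot\|_s$ is the $L^s$ norm. The viscous stress is
$$S(\nabla v)=\mu\big(\nabla v+\nabla v^T-\tfrac23\operatorname{div}v\,\mathrm{Id}\big)+\mu'\operatorname{div}v\,\mathrm{Id},\qquad \mu>0,\ \mu'\ge0 .$$
The pressure $p\in C^1[0,\infty)$ has $p(0)=0$ and is real analytic with $p'>0$ on $(0,\infty)$. We assume $p'(s)\asymp s^{\gamma-1}$ for $s\ge1$, with $\gamma>3/2$. Let $P$ solve $sP'-P=p$ and put $h=P'$, so that $h'(s)=p'(s)/s$. In the *isentropic* case $p=as^\gamma$ we take $h(s)=\frac{a\gamma}{\gamma-1}s^{\gamma-1}$.

In both problems below, the density $\rho$ and the velocity $v$ relative to the container satisfy
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v|_{\partial\Omega}=0,\qquad \int\rho=m>0 .$$

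**Problem (I): the free body** [9, 10]. The body has mass $m_B>0$. Its center of mass is the origin of the body frame, and its inertia tensor $I_B$ has eigenvalues $0<A_1\le A_2\le A_3$. With $u=v+\omega\times x+\xi$, the equations are
$$\partial_t(\rho u)+\partial_j(\rho v_ju)+\rho\,\omega\times u+\nabla p(\rho)=\operatorname{div}S(\nabla v),$$
$$\dot M=M\times\omega,\qquad M=I_B\omega+\int\rho\,x\times u,\qquad m_B\xi+\int\rho u=0 .$$
Thus $|M|$ is constant. The energy is
$$E=\tfrac12\omega\cdot I_B\omega+\tfrac12m_B|\xi|^2+\int\big(\tfrac12\rho|u|^2+P(\rho)\big).$$
A *permanent rotation* is a time-independent solution with $v=0$ and $\rho\in C(\overline\Omega)$.

**Problem (II): a fixed or uniformly rotating container.** Given $F\in C^3(\overline\Omega)$ and a constant vector $\omega_0$, possibly zero,
$$\partial_t(\rho v)+\partial_j(\rho v_jv)+2\rho\,\omega_0\times v+\nabla p(\rho)=\operatorname{div}S(\nabla v)+\rho\nabla F .$$
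The energy is $E=\int(\frac12\rho|v|^2+P(\rho)-\rho F)$.

A *finite-energy weak solution* has the following properties.

- $0\le\rho\in L^\infty(0,\infty;L^\gamma)$ is weakly continuous in time, $\rho|v|^2\in L^\infty(0,\infty;L^1)$, and $v\in L^2(0,\infty;H^1_0)$. In (I), $\omega$ and $\xi$ are bounded.
- The equations hold in distributions.
- The continuity equation holds against test functions in $C_c^1((0,\infty)\times\overline\Omega)$. So does its renormalized form
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)v)+(\rho b'(\rho)-b(\rho))\operatorname{div}v=0,$$
for all $b\in C^1[0,\infty)$ that are constant near infinity.
- $\frac{d}{dt}E+\int S(\nabla v):\nabla v\le0$ in $\mathcal D'(0,\infty)$.

For the construction of weak solutions with arbitrary data in $C^{2+\nu}$ domains, see [5] for a fixed container and [10] for (I). The paper [10] uses the scheme of [5] but records the energy inequality only from time $0$. We require the differential form, as in [5]. It corresponds to the strong energy inequality assumed in [7].

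Limits as $t\to\infty$ are taken outside a null set of times.

### 1.3 New results

**Theorem 1 (free body, arbitrary data).** *Consider any finite-energy weak solution of (I).*

*(a) As $t\to\infty$, $\int\rho|v|^2\to0$ and $\omega\times M\to0$. Every sequence $t_n\to\infty$ has a subsequence along which $(\rho,\omega,\xi)$ converges in $L^\gamma\times\mathbb R^6$ to a permanent rotation.*

*(b) Suppose one such limit $(\rho_*,\omega_*,\xi_*)$ has $\min_{\overline\Omega}\rho_*>0$. Then the whole solution converges to it, and for some $\beta>0$*
$$\int\rho|v|^2+\|\rho-\rho_*\|_1+|\omega-\omega_*|+|\xi-\xi_*|\le C(1+t)^{-\beta}.$$
*For fixed $\Omega,p,m,m_B,|M|$ and almost every $I_B$, the decay is exponential for all such solutions.*

*(c) Let $L=\operatorname{diam}(\Omega\cup\{0\})$. The hypothesis of (b) holds whenever*
$$\frac{|M|^2L^2}{2A_1^2}<\int_0^{m/|\Omega|}\frac{p'(s)}s\,ds .$$

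If $p'(0)>0$, as for $p=b\rho+a\rho^\gamma$ with $b>0$, the right side is infinite. Zhukovsky's conjecture then holds for every body, every cavity and every finite-energy weak solution. For the isentropic law, (c) restricts only the angular momentum, not the energy or the regularity of the data.

The next two theorems allow vacuum in the limit.

**Theorem 2 (continua of equilibria).** *Let $p=a\rho^\gamma$ with $\gamma>3/2$, and let $F\in C^3(\overline\Omega)$ be arbitrary. For every finite-energy weak solution of (II) there is a single $\rho_*$ with $\nabla p(\rho_*)=\rho_*\nabla F$ such that*
$$\|\rho(t)-\rho_*\|_\gamma+\int\rho|v|^2(t)\to0 .$$

**Theorem 3 (free body with vacuum).** *Let $p=a\rho^\gamma$ with $3/2<\gamma\le2$, let $\partial\Omega$ be real analytic, and let $R>0$. There is $\Lambda=\Lambda(\Omega,a,\gamma,m,R)$ with the following property. If*
$$\min\{m_B,\ A_1,\ A_2-A_1,\ A_3-A_2\}\ge\Lambda,$$
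*then every finite-energy weak solution of (I) with $|M|\le RA_1$ converges in $L^\gamma\times\mathbb R^6$ to a single permanent rotation.*

One case remains open. For a general free body all of whose limit states contain vacuum, we prove Theorem 1(a) but not the uniqueness of the limit.

**Method.** There are two main steps. The first shows that the failure of hydrostatic balance is square integrable in time, without choosing a reference equilibrium (Proposition 5). The second shows that the mass flux across a dry region is at most quadratic in this failure and the velocity gradient (Proposition 8 and Lemma 9).

Several ideas are borrowed. Correcting the energy by a Bogovskii term appears in [4, 13]. The amended potential is classical [16]. Applying Łojasiewicz's inequality to a corrected energy follows [12]. The proof of Proposition 8 is modeled on nondegeneracy arguments for free boundaries.

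## 2. A common form of the two problems

Fix a solution and put $D(t)=\|\nabla v(t)\|_2$, so that $D\in L^2(0,\infty)$. Constants, including those in $\lesssim$, may depend on the bounds for this solution but not on time.

In (I), the *state* is $Z=(\rho,M)$. It stays in a set
$$\mathcal Z=\Big\{(\rho,M):\ \rho\ge0,\ \int\rho=m,\ \|\rho\|_\gamma\le C,\ |M|=|M(0)|\Big\}.$$
This set is compact in the metric
$$d(Z,Z')=|M-M'|+\sup\Big\{\int(\rho-\rho')\varphi:\ \varphi\in C^1(\overline\Omega),\ |\nabla\varphi|\le1\Big\},$$
which induces the weak topology on it.

Let $x_\rho=(m+m_B)^{-1}\int\rho x$ be the total center of mass. The total inertia tensor $I(\rho)\ge I_B$ is defined by
$$\omega\cdot I(\rho)\omega=\min_\xi\Big(\omega\cdot I_B\omega+m_B|\xi|^2+\int\rho|\omega\times x+\xi|^2\Big).\tag{1}$$
The minimum is attained at $\xi=-\omega\times x_\rho$. To each state we attach
$$\varpi=I(\rho)^{-1}M,\qquad U=\varpi\times(x-x_\rho),\qquad F_Z=\tfrac12|U|^2,$$
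$$\alpha=I(\rho)^{-1}(M\times\varpi),\qquad f=\nabla F_Z-\alpha\times(x-x_\rho),\qquad V(Z)=\tfrac12M\cdot\varpi+\int P(\rho).$$

The constraints in (I) can be written
$$M=I(\rho)\omega+\int\rho(x-x_\rho)\times v,\qquad \xi=-\omega\times x_\rho-(m+m_B)^{-1}\int\rho v .$$
Hence, with $\tilde u=u-U$,
$$|\omega-\varpi|+|\xi+\varpi\times x_\rho|+\|\tilde u-v\|_\infty\lesssim\int\rho|v|\lesssim D.\tag{2}$$

The actual motion and the rigid motion $U$ have the same linear and angular momentum. Their difference is therefore orthogonal to rigid motions in the kinetic-energy inner product. Let $T$ be the kinetic energy of this difference, body included. Then
$$E=V(Z)+T,\qquad T\asymp\int\rho|v|^2\lesssim D^2.\tag{3}$$
For the lower bound on $T$, note that the body's share of $T$ controls the rigid field $\tilde u-v$.

The moments of $\rho$ have time derivatives $O(D)$, and $\dot M=I(\rho)\alpha+O(D)$. Thus $\partial_tU=\alpha\times(x-x_\rho)+O(D)$. Also $\varpi\times U=-\nabla F_Z$, and the continuity equation gives
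$$\partial_t(\rho U)+\partial_j(\rho v_jU)=\rho(\partial_tU+\varpi\times v).$$
Subtracting this from the momentum equation yields
$$\partial_t(\rho\tilde u)+\partial_j(\rho v_j\tilde u)+\nabla p(\rho)=\operatorname{div}S(\nabla v)+\rho f+\rho g,\qquad \|\tilde u\|_6+\|g\|_6\lesssim D.\tag{4}$$
Moreover,
$$\|f\|_{C^1}\lesssim1,\qquad\|\partial_tf\|_\infty\lesssim D+|\alpha|,\qquad d(Z(s),Z(t))\lesssim\int_s^t(D+|\alpha|).\tag{5}$$

In (II), omit $M$ and put $Z=\rho$, $F_Z=F$, $f=\nabla F$, $\alpha=0$, $\tilde u=v$ and $V=\int(P(\rho)-\rho F)$. Then (3)–(5) hold again.

In either problem, call $Z$ an *equilibrium* if $\rho\in C(\overline\Omega)$, $\alpha=0$ and $\nabla p(\rho)=\rho\nabla F_Z$. In (I), an equilibrium gives the permanent rotation $\omega=\varpi$, $\xi=-\varpi\times x_\rho$.

## 3. The hydrostatic residual

We use three standard facts.

- **Stokes problem** [8, Chapter IV]. For $-\Delta z+\nabla\pi=k$, $\operatorname{div}z=0$, $z|_{\partial\Omega}=0$, $\int\pi=0$, the map $k\mapsto(z,\pi)$ is bounded from $H^{-1}$ to $H^1_0\times L^2$ and from $L^6$ to $W^{2,6}\times W^{1,6}$.
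- **Bogovskii operator** [8, Chapter III], [11]. There is a linear right inverse $\mathcal B$ of the divergence on mean-zero functions. It is bounded from $L^s$ to $W_0^{1,s}$ for all $1<s<\infty$, and $\|\mathcal Bq\|_6\lesssim\|q\|_{(W^{1,6/5})^*}$.
- **Nečas's inequality.** If $1<s<\infty$ and $\nabla q\in W^{-1,s}$, then $q\in L^s$. If also $\int q=0$, then $\|q\|_s\lesssim\|\nabla q\|_{W^{-1,s}}$.

Let $K\ge1$ be a large constant, chosen below. For $Z\in\mathcal Z$ put $\sigma=\min(\rho,K)$ and solve
$$-\Delta z+\nabla\pi=\sigma f,\qquad\operatorname{div}z=0,\qquad z|_{\partial\Omega}=0,\qquad\int\pi=\int p(\sigma).$$
Define
$$q=p(\sigma)-\pi,\qquad Y=\int\big(p(\rho)-p(\sigma)\big),\qquad N(Z)^2=\|\nabla z\|_2^2+\|q\|_2^2+Y .$$
The *residual* $N$ is bounded on $\mathcal Z$, and
$$\nabla p(\sigma)-\sigma f=\operatorname{div}\Sigma,\qquad\Sigma=q\,\mathrm{Id}+\nabla z,\qquad\|\Sigma\|_2\lesssim N.\tag{6}$$

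Put $w=z+\kappa\mathcal Bq$. If $\kappa=\kappa(\Omega)>0$ is small, then
$$\int\big(p(\sigma)\operatorname{div}w+\sigma f\cdot w\big)=\kappa\|q\|_2^2+\|\nabla z\|_2^2+\kappa\int\nabla z:\nabla\mathcal Bq\ge\tfrac12\big(\kappa\|q\|_2^2+\|\nabla z\|_2^2\big).$$

We now choose $K$. In this paragraph, constants are independent of $K$. We have $\|\pi\|_\infty+\|z\|_\infty\le CK$, while $p(K)\asymp K^\gamma$. So for large $K$,
$$\|\pi\|_\infty\le\tfrac12p(K),\qquad\|w\|_\infty\le Cp(K),\qquad\int\sigma\ge\tfrac12m .$$
For $s\ge K$,
$$p(s)-p(K)\ge c\max\{K^{\gamma-1}(s-K),\,(s-K)^\gamma\}.\tag{7}$$
On $\{\rho>K\}$ we have $\operatorname{div}w\ge\kappa p(K)/2$. Hence on this set
$$(p(\rho)-p(\sigma))\operatorname{div}w+(\rho-\sigma)f\cdot w\ge\big(\tfrac\kappa2-CK^{1-\gamma}\big)p(K)\,(p(\rho)-p(\sigma)).$$
Fix $K$ so large that the first factor on the right is positive.

From now on constants may depend on $K$. We have shown that, on $\mathcal Z$,
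$$\int\big(p(\rho)\operatorname{div}w+\rho f\cdot w\big)\ge cN^2,\qquad\|w\|_{H^1}\lesssim N,\qquad\|w\|_{W^{1,s}}\le C_s\quad(s<\infty).\tag{8}$$
By (7), interpolation and the boundedness of $Y$,
$$\|\rho-\sigma\|_1+\|\rho-\sigma\|_\gamma^\gamma\lesssim Y,\qquad\|\rho-\sigma\|_{6/5}\lesssim Y^{5/6}\lesssim N.\tag{9}$$

**Lemma 4.** *On $\mathcal Z$ the following hold.*

*(a) $|\alpha|\lesssim N$.*

*(b) Suppose $\pi\ge c_0>0$ on $\Omega$, and put $\hat\rho=p^{-1}(\pi)$. Let $\eta$ be $h(\hat\rho)-F_Z$ minus its mean. Then $\|\sigma-\hat\rho\|_2+\|\eta\|_2\le C(c_0)N$.*

*(c) If $Z_n\to Z$ and $N(Z_n)\to0$, then $Z$ is an equilibrium, $\rho_n\to\rho$ in $L^\gamma$, and $\pi_n\to p(\rho)$ uniformly.*

*Proof.* Let $O$ be either $\Omega$ or a ball in $\Omega$, and suppose $\pi\ge c_0$ on $O$. On $O$, the function $\hat\rho=p^{-1}(\pi)$ is bounded away from zero and bounded in $W^{1,6}$, and $|\sigma-\hat\rho|\lesssim|q|$. Multiplication by $1/\hat\rho$ is therefore bounded on $H^1_0(O)$. Dividing the identity
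$$\nabla\pi-\hat\rho f=\Delta z+(\sigma-\hat\rho)f$$
by $\hat\rho$ gives
$$\|\nabla(h(\hat\rho)-F_Z)+\alpha\times(x-x_\rho)\|_{H^{-1}(O)}\lesssim N.\tag{10}$$

Since $\sigma\le K$ and $\int\sigma\ge m/2$, we have $\int\pi=\int p(\sigma)\ge c$. Also $\pi$ is bounded in $C^{1/2}(\overline\Omega)$. So there is always a ball $O\subset\Omega$ of fixed radius on which $\pi$ has a fixed positive lower bound.

Test (10) with $\operatorname{curl}(\chi e_i)$, where $\chi$ is a standard bump function on that ball and $e_i$ is a coordinate vector. The result is $2|\alpha_i|\int\chi\lesssim N$, which proves (a). Taking $O=\Omega$ in (10) and using (a) and Nečas's inequality gives (b).

For (c), any subsequence of $\pi_n$ has a further subsequence converging uniformly to some $\pi_\infty$. Along it, $p(\sigma_n)\to\pi_\infty$ in $L^2$. By (9), $\rho_n\to p^{-1}(\pi_\infty)$ in $L^\gamma$. Thus $\pi_\infty=p(\rho)$. Now pass to the limit in (a) and (6). ∎

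Put $G(t)=D(t)+N(Z(t))$. By (5) and Lemma 4(a),
$$d(Z(s),Z(t))\lesssim\int_s^tG.\tag{11}$$

**Proposition 5.** *The function $X(t)=\int\rho\tilde u\cdot w$ is bounded, satisfies $|X|\lesssim G^2$, and obeys*
$$X'\ge cN^2-CD^2\quad\text{in }\mathcal D'(0,\infty).$$
*Consequently $\int_0^\infty G^2\,dt<\infty$.*

*Proof.* The bounds on $X$ follow from
$$|X|\le\|w\|_\infty\int\rho|\tilde u|,\qquad |X|\le\|\rho\|_{3/2}\|\tilde u\|_6\|w\|_6 .$$

*Time derivative of $w$.* Since $W^{1,6/5}\subset L^2$, the renormalized equation gives
$$\|\partial_tb(\rho)\|_{(W^{1,6/5})^*}\lesssim D\,\sup_s\big(|b(s)|+|sb'(s)|\big).$$
Approximating $b$ uniformly, we can apply this bound to $\sigma$ and to $p(\sigma)$. By (5) and Lemma 4(a), $\|\partial_t(\sigma f)\|_{H^{-1}}\lesssim G$. Also $|\frac d{dt}\int\pi|\lesssim D$. The Stokes estimate gives $\|\partial_tz\|_{H^1}+\|\partial_t\pi\|_2\lesssim G$. Hence $\|\partial_tq\|_{(W^{1,6/5})^*}\lesssim G$, and
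$$\|\partial_tw\|_6\lesssim G.\tag{12}$$

*Admissibility of $w$.* Mollify (4) in time. Since $\gamma>3/2$, all terms other than the pressure gradient lie in $W^{-1,r}$ for some $r>1$. By Nečas's inequality, the mollified pressure lies in $L^r$. We may therefore test the mollified equation with $\psi(t)w$, where $\psi\in C_c^\infty(0,\infty)$.

Now remove the mollification. The pressure term converges because $\operatorname{div}w=\kappa q$ is bounded. The other terms converge by (8) and (12). We obtain
$$X'=\int\big(p(\rho)\operatorname{div}w+\rho f\cdot w\big)+\int\big(\rho\tilde u\cdot\partial_tw+\rho v_j\tilde u\cdot\partial_jw-S(\nabla v):\nabla w+\rho g\cdot w\big).$$

The first integral is at least $cN^2$ by (8). By Hölder's inequality, the four terms in the second are $O(DG)$, $O(D^2)$, $O(DN)$ and $O(DN)$. For the convective term we use $\|\nabla w\|_s\le C_s$ with $1/s=2/3-1/\gamma>0$. Young's inequality gives the differential inequality.

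Since $X$ is bounded and $D\in L^2(0,\infty)$, it follows that $N\in L^2(0,\infty)$. ∎

## 4. The limit set

Let $\mathcal L\subset\mathcal Z$ be the set of limit points of $Z(t)$ as $t\to\infty$. It is nonempty and compact.

**Lemma 6.** *Every point of $\mathcal L$ is an equilibrium, and $T(t)\to0$. If $t_n\to\infty$ and $Z(t_n)\to Z_*$, then $\rho(t_n)\to\rho_*$ in $L^\gamma$. Moreover $\lim_{t\to\infty}E(t)=V(Z_*)$.*

*Proof.* By Proposition 5 we can choose $s_n\in[t_n,t_n+1]$ with $G(s_n)\to0$. By (11), $Z(s_n)\to Z_*$. Lemma 4(c) shows that $Z_*$ is an equilibrium, that $\rho_*\le K$, and that $\rho(s_n)\to\rho_*$ in $L^\gamma$. By (3), $E(s_n)\to V(Z_*)$. Since $E$ is nonincreasing, $E(t)\to V(Z_*)$.

Take a nondecreasing renormalizing function $b$ with $b(s)=s$ on $[0,K+1]$. The renormalized equation on $[t_n,s_n]$ shows that $b(\rho(t_n))-b(\rho(s_n))\rightharpoonup0$, and the same holds for $b^2$. Hence $b(\rho(t_n))\to\rho_*$ in $L^2$, so $\rho(t_n)\to\rho_*$ in measure.

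The part $V-\int P(\rho)$ of the energy is continuous in $d$. Therefore
$$T(t_n)+\int P(\rho(t_n))\to\int P(\rho_*).$$
Since $P$ is bounded below, the lemmas of Fatou and Scheffé give $T(t_n)\to0$ and $P(\rho(t_n))\to P(\rho_*)$ in $L^1$. Thus $\rho(t_n)\to\rho_*$ in $L^\gamma$. By compactness of $\mathcal Z$, $T(t)\to0$. ∎

**Proof of Theorem 1(a).** Combine Lemma 6 with (2) and (3). ∎

**Proof of Theorem 1(c).** Let $Z$ be an equilibrium. Then $0\le F_Z\le|M|^2L^2/(2A_1^2)$. Choose a point where $\rho\ge m/|\Omega|$. On the component of $\{\rho>0\}$ containing it, $h(\rho)-F_Z$ is constant. So on this component
$$h(\rho)\ge h(m/|\Omega|)-\frac{|M|^2L^2}{2A_1^2}>h(0+).$$
Thus $\rho$ is bounded away from zero there. The component is then closed in $\Omega$, so it equals $\Omega$. ∎

## 5. Proof of Theorem 1(b)

Let $Z_*=(\rho_*,M_*)\in\mathcal L$ have $\min\rho_*>0$.

### 5.1 Reduction to a function on the sphere

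Write $F_{\omega,\xi}=\frac12|\omega\times x+\xi|^2$. Then $h(\rho_*)=F_{\omega_*,\xi_*}+c_*$ for a constant $c_*$. Near $(\omega_*,\xi_*,c_*)$ define
$$r=h^{-1}(F_{\omega,\xi}+c),\qquad\Phi(\omega,\xi,c)=\tfrac12\omega\cdot I_B\omega+\tfrac12m_B|\xi|^2+\int p(r).$$
The function $\Phi$ is real analytic. Since $(p\circ h^{-1})'=h^{-1}$,
$$\nabla\Phi=\Big(I_B\omega+\int r\,x\times(\omega\times x+\xi),\ \ m_B\xi+\int r(\omega\times x+\xi),\ \ \int r\Big).$$
Its Hessian is the positive definite form
$$\delta\omega\cdot I_B\delta\omega+m_B|\delta\xi|^2+\int r|\delta\omega\times x+\delta\xi|^2+\int\frac{(\delta F+\delta c)^2}{h'(r)},$$
where $\delta F$ is the first variation of $F_{\omega,\xi}$.

For $M$ near $M_*$, the equation $\nabla\Phi=(M,0,m)$ therefore has an analytic solution $(\omega,\xi,c)(M)$. Call the corresponding density $\rho_M$. It has mass $m$ and satisfies
$$\omega(M)=I(\rho_M)^{-1}M,\qquad h(\rho_M)=F_{(\rho_M,M)}+c(M).$$
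Put $e(M)=V(\rho_M,M)$. Using $P(r)=rh(r)-p(r)$, we find $e=M\cdot\omega+mc-\Phi$. Thus $e$ is analytic, and
$$\nabla e(M)=I(\rho_M)^{-1}M,\qquad\nabla^2e>0.\tag{13}$$
The positivity holds because $\nabla^2e$ is a diagonal block of $(\nabla^2\Phi)^{-1}$.

By (1),
$$\tfrac12M\cdot I(\rho)^{-1}M=\max_{\omega,\xi}\Big(M\cdot\omega-\tfrac12\omega\cdot I_B\omega-\tfrac12m_B|\xi|^2-\int\rho F_{\omega,\xi}\Big).$$
Inserting the maximizer for $\rho$ into the formula for $\rho'$ gives
$$V(\rho',M)-V(\rho,M)\ge\int\big(P(\rho')-P(\rho)-F_{(\rho,M)}(\rho'-\rho)\big).\tag{14}$$

Write $P(s|r)=P(s)-P(r)-h(r)(s-r)$. For $r$ in a compact subset of $(0,\infty)$, we have $P(s|r)\gtrsim\min\{|s-r|^2,|s-r|\}$. So (14) with base point $\rho_M$ gives
$$V(\rho,M)-e(M)\ge\int P(\rho|\rho_M)\gtrsim\|\rho-\rho_M\|_1^2.\tag{15}$$
In particular, $e(M)$ is the minimum of $V(\cdot,M)$ over densities of mass $m$.

**Lemma 7.** *There are $\varepsilon>0$ and $\theta\in(0,\frac12]$ such that*
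$$|V(Z)-V(Z_*)|^{1-\theta}\lesssim N(Z)\qquad\text{whenever }Z\in\mathcal Z,\ d(Z,Z_*)<\varepsilon .$$
*One can take $\theta=\frac12$ if $M_*=0$, or if $M_*$ is a nondegenerate critical point of $e$ on the sphere $|M|=|M_*|$.*

*Proof.* Since $V$ is bounded, we may assume $N<\varepsilon$. For small $\varepsilon$, Lemma 4(c) then gives $\pi\ge\frac12\min p(\rho_*)$. So Lemma 4(b) applies.

Use (14) with $\rho'=\rho_M$. Since $F_Z=h(\hat\rho)-\eta+\text{const}$ and the two densities have equal mass,
$$V(Z)-e(M)\le\int\big(P(\rho|\hat\rho)-P(\rho_M|\hat\rho)+\eta(\rho-\rho_M)\big).$$
Both $\hat\rho$ and $\rho_M$ take values in a fixed compact subset of $(0,\infty)$. Also $h(s)-h(\hat\rho)\lesssim p'(s)$ for $s\ge K$. Therefore
$$P(\rho|\hat\rho)\lesssim|\sigma-\hat\rho|^2+p(\rho)-p(\sigma),\qquad P(\rho_M|\hat\rho)\gtrsim|\rho_M-\hat\rho|^2 .$$
The function $\eta$ is bounded, so (9) and Lemma 4(b) give
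$$\Big|\int\eta(\rho-\rho_M)\Big|\lesssim N^2+N\|\hat\rho-\rho_M\|_2 .$$
Together with (15), these estimates yield
$$0\le V(Z)-e(M)\le CN^2-c\|\hat\rho-\rho_M\|_2^2.\tag{16}$$

It follows that $\|\rho-\rho_M\|_1\lesssim N$. By (13) and Lemma 4(a), $|M\times\nabla e(M)|\lesssim N$.

Łojasiewicz's inequality [14] for the analytic function $e$ on the sphere states that, near $M_*$,
$$|e(M)-e(M_*)|^{1-\theta}\lesssim|M\times\nabla e(M)|$$
for some $\theta\in(0,\frac12]$. It holds with $\theta=\frac12$ at a nondegenerate critical point, and it is trivial if $M_*=0$. Since $e(M_*)=V(Z_*)$, this and (16) prove the lemma. ∎

### 5.2 Convergence and rates

For small $\kappa_1>0$, put $H=E-V(Z_*)-\kappa_1X$. Since $\int S(\nabla v):\nabla v\ge\mu D^2$, Proposition 5 gives $H'\le-cG^2$. We use the nonincreasing representative of $H$. By Lemma 6 and $|X|\lesssim G^2$, it decreases to $0$.

Lemma 7, (3) and the boundedness of $H$ give $H^{1-\theta}\lesssim G$ whenever $d(Z(t),Z_*)<\varepsilon$. Suppose $Z$ stays in this ball during $[s,t]$. Where $H>0$ we have $-(H^\theta)'\gtrsim G$ almost everywhere. Where $H=0$ we have $G=0$ almost everywhere. Since $H^\theta$ is monotone, (11) gives
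$$d(Z(s),Z(t))\le CH(s)^\theta .$$

Choose $s$ with $d(Z(s),Z_*)+CH(s)^\theta<\varepsilon$. By continuity, the trajectory never leaves the ball after time $s$. It follows that, for large $t$,
$$d(Z(t),Z_*)\lesssim H(t)^\theta,\qquad H'\le-cH^{2-2\theta}.$$
So $H\lesssim t^{-1/(1-2\theta)}$ if $\theta<\frac12$, and $H$ decays exponentially if $\theta=\frac12$.

By monotonicity of $E$,
$$E(t)-V(Z_*)\le\int_{t-1}^t(H+CG^2)\lesssim H(t-1).$$
By (3) and (15),
$$T+\|\rho-\rho_M\|_1^2\lesssim E-e(M)\lesssim H(t-1)+|M-M_*| .$$
Finally, $\|\rho_M-\rho_*\|_\infty\lesssim|M-M_*|\lesssim H^\theta$. With (2), this proves the stated rates.

It remains to show nondegeneracy for almost every $I_B$ when $|M|\neq0$. Consider the open set of pairs $(M,I_B)$ for which $V(\cdot,M)$ has a positive minimizer $\rho_M$ as above. On this set $e$ is jointly analytic.

Vary $I_B$ in the direction of a symmetric matrix $J$. Differentiating $\nabla\Phi=(M,0,m)$ shows that $\nabla e$ varies by $-(\nabla^2e)J\omega$. Since $\omega\ne0$, these variations span $\mathbb R^3$. So the spherical gradient of $e$, as a function of $(M,I_B)$, is transverse to zero. By the parametric Sard theorem, for almost every $I_B$ all its zeros are nondegenerate. This completes the proof of Theorem 1. ∎

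## 6. Flux across dry regions

From now on $p=a\rho^\gamma$. A *critical point* of $F\in C^2(\overline\Omega)$ is a point of $\Omega$ where $\nabla F=0$, or a point of $\partial\Omega$ where the tangential gradient vanishes. The critical points form a compact set.

Away from critical points, a small amount of gas cannot be at rest. The next proposition is a linear quantitative form of this fact, valid up to the boundary.

**Proposition 8.** *Let $F\in C^2(\overline\Omega)$. Let $\Gamma\subset\overline\Omega$ be compact and contain no critical point, and let $\Gamma'$ be a neighborhood of $\Gamma$ in $\overline\Omega$. There are $\varepsilon,C>0$ with the following property. If $0\le\sigma\in L^\infty$, $f\in L^\infty$ and $\Sigma\in L^2$ satisfy*
$$\nabla p(\sigma)-\sigma f=\operatorname{div}\Sigma\ \text{ in }\Omega,\qquad\|f-\nabla F\|_\infty\le\varepsilon,\qquad\|p(\sigma)\|_{L^2(\Gamma')}\le\varepsilon,$$
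*then*
$$\|p(\sigma)\|_{L^2(\Gamma)}\le C\|\Sigma\|_2 .$$

*Proof.* Let $k=\gamma/(\gamma-1)$. For $x\in\Gamma$ put
$$\Theta(x,r)=r^{-3-2k}\int_{B_r(x)\cap\Omega}p(\sigma)^2,\qquad\Xi(x,r)=r^{-3-2k}\int_{B_r(x)\cap\Omega}|\Sigma|^2 .$$
Let $\nu>0$ be a lower bound for $|\nabla F|$ on $\Gamma$ and for the length of the tangential gradient on $\Gamma\cap\partial\Omega$. Set
$$r_1=\frac{\nu}{8\|\nabla F\|_\infty}\le\frac18,\qquad\eta_0=\tfrac14|B_{r_1}|\,p\big(h^{-1}(\nu/8)\big)^2 .$$

**Claim.** There is $\varepsilon_0>0$ such that, for any solution with $\|f-\nabla F\|_\infty\le\varepsilon_0$, any $x\in\Gamma$ and any $r\le\varepsilon_0$,
$$\Theta(x,r)\le\eta_0\ \text{ and }\ \Xi(x,r)\le\varepsilon_0\quad\Longrightarrow\quad\Theta(x,r/2)\le\eta_0.\tag{17}$$

Suppose not. Take counterexamples with $\varepsilon_0=1/n$, centers $x_n\to x_0\in\Gamma$ and radii $r_n\to0$. Write $x=x_n+r_ny$ and rescale:
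$$\sigma_n=r_n^{1-k}\sigma,\qquad p_n=r_n^{-k}p(\sigma)=p(\sigma_n),\qquad\Sigma_n=r_n^{-k}\Sigma .$$
On $\Omega_n=(\Omega-x_n)/r_n$ we have $\nabla p_n-\sigma_nf_n=\operatorname{div}\Sigma_n$. On $B_1\cap\Omega_n$,
$$\int p_n^2\le\eta_0,\qquad\int|\Sigma_n|^2\to0,\qquad f_n\to\zeta:=\nabla F(x_0)\ \text{ uniformly}.$$
Along a subsequence, $\Omega_n$ converges locally to a set $\Omega_\infty$. This is either $\mathbb R^3$ or an open half-space whose boundary is parallel to the tangent plane of $\partial\Omega$ at $x_0$.

*Step 1: compactness.* For $\chi\in C_c^\infty(B_1)$,
$$\nabla(\chi p_n)=\operatorname{div}(\chi\Sigma_n)+j_n\ \text{ in }\Omega_n,\qquad j_n=\chi\sigma_nf_n+p_n\nabla\chi-\Sigma_n\nabla\chi,\tag{18}$$
and $j_n$ is bounded in $L^2$. If $\chi$ is supported in $\Omega_\infty$, then (18) holds in $\mathbb R^3$ for large $n$. Taking Fourier transforms shows that $\chi p_n$ is precompact in $L^2$.

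So, along a subsequence, $p_n\to p_\infty=p(\sigma_\infty)$ in $L^2_{\rm loc}(B_1\cap\Omega_\infty)$, with
$$\nabla p(\sigma_\infty)=\sigma_\infty\zeta,\qquad\int_{B_1\cap\Omega_\infty}p_\infty^2\le\eta_0.\tag{19}$$

*Step 2: no concentration at the boundary.* Take $\chi=1$ on $B_{1/2}$, and let $Q\subset B_{1/2}\cap\Omega_n$ be measurable. Apply the Bogovskii operator of $\Omega_n$ to $p_n1_Q$ minus its mean, and call the result $w_n$.

The gradient bounds for this operator are invariant under dilation, and so is the Sobolev inequality. Hence
$$\|\nabla w_n\|_2\le C,\qquad\|w_n\|_2\le C\|\nabla w_n\|_{6/5}\le C\|p_n1_Q\|_{6/5}\le C|Q|^{1/3}.$$
Test (18) with $w_n$. Since $|\Omega_n|\to\infty$, the mean contributes $o(1)$. We obtain, uniformly in $Q$,
$$\int_Qp_n^2\le o(1)+C|Q|^{1/3}.\tag{20}$$

*Step 3: the limit vanishes on $B_{1/2}\cap\Omega_\infty$.* The set $B_1\cap\Omega_\infty$ is convex. By (19), $\sigma_\infty$ is a continuous nondecreasing function of $\zeta\cdot y$, and $\nabla h(\sigma_\infty)=\zeta$ where $\sigma_\infty>0$.

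Suppose $\sigma_\infty(y_0)>0$ for some $y_0\in B_{1/2}\cap\Omega_\infty$. Then $h(\sigma_\infty(y))\ge\zeta\cdot(y-y_0)$ on $B_1\cap\Omega_\infty$. By the choice of $\nu$, there is a unit vector $\tau$ with $\zeta\cdot\tau\ge\nu$ such that $\Omega_\infty$ is invariant under translation along $\tau$.

The ball $B_{r_1}(y_0+\tau/4)$ lies in $B_1$, and at least half of it lies in $\Omega_\infty$. On that part, $h(\sigma_\infty)\ge\nu/8$. This gives $\int p_\infty^2\ge2\eta_0$, contradicting (19).

Steps 1–3 imply $\int_{B_{1/2}\cap\Omega_n}p_n^2\to0$. Thus $\Theta(x_n,r_n/2)\to0$, a contradiction. The claim is proved.

*Step 4: stopping radii.* Fix $r_0\le\varepsilon_0$ such that $B_{r_0}(x)\cap\Omega\subset\Gamma'$ for all $x\in\Gamma$. Choose $\varepsilon\le\varepsilon_0$ with $\varepsilon^2\le\eta_0r_0^{3+2k}$. Then $\Theta(x,r_0)\le\eta_0$ on $\Gamma$. For each $x\in\Gamma$, iterate (17) along the radii $2^{-j}r_0$.

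If $\Xi\le\varepsilon_0$ at all these radii, then $\Theta\le\eta_0$ at all of them. By Lebesgue's differentiation theorem, $p(\sigma)=0$ at almost every such $x$.

Otherwise, let $r(x)$ be the first radius at which $\Xi>\varepsilon_0$. At that radius we still have $\Theta\le\eta_0$, so
$$\int_{B_{r(x)}(x)\cap\Omega}p(\sigma)^2\le\frac{\eta_0}{\varepsilon_0}\int_{B_{r(x)}(x)\cap\Omega}|\Sigma|^2 .$$
By Besicovitch's covering theorem, a countable subfamily of these balls with bounded overlap covers all such $x$. Summing over it proves the proposition. ∎

Let $Z_*\in\mathcal Z$ be an equilibrium, and write $F_*=F_{Z_*}$. Call $\varphi\in C^1(\overline\Omega)$ a *separator* for $Z_*$ if $\operatorname{supp}\nabla\varphi$ is disjoint from $\operatorname{supp}\rho_*$ and contains no critical point of $F_*$.

**Lemma 9.** *If $\varphi$ is a separator for $Z_*$, there are $\varepsilon,C>0$ such that*
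$$\Big|\frac d{dt}\int\rho\varphi\Big|\le CG^2\qquad\text{for almost every $t$ with }d(Z(t),Z_*)<\varepsilon .$$

*Proof.* The derivative equals $\int\rho v\cdot\nabla\varphi=O(D)$. So we may assume $N<\varepsilon$.

Choose $\chi\in C^1(\overline\Omega)$ with $\chi\ge|\nabla\varphi|$, such that $\Gamma=\operatorname{supp}\chi$ still avoids $\operatorname{supp}\rho_*$ and the critical points. For small $\varepsilon$, the force $f$ is uniformly close to $\nabla F_*$, so $f\cdot\nabla F_*\ge c>0$ on $\Gamma$. By Lemma 4(c), $p(\sigma)=\pi+q$ is small in $L^2$ on a fixed neighborhood of $\Gamma$. Proposition 8 and (6) give
$$\|p(\sigma)\|_{L^2(\Gamma)}\lesssim N .$$

Test (6) with $\psi=\chi|v|\nabla F_*\in H^1_0$, which satisfies $\|\psi\|_{H^1}\lesssim D$. This gives
$$c\int\sigma\chi|v|\le\int\sigma f\cdot\psi=\int\big(\Sigma:\nabla\psi-p(\sigma)\operatorname{div}\psi\big)\lesssim ND .$$
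By (9), we also have $\int(\rho-\sigma)|v|\lesssim ND$. Adding the two estimates proves the lemma. ∎

## 7. Proof of Theorem 2

In what follows, sets such as $\{F>s\}$ and $\{\rho>0\}$ are subsets of $\Omega$.

Let $\rho$ be an equilibrium density with potential $F$. A *lake* is a component of $\{\rho>0\}$. On a lake, $h(\rho)=F-\ell$ for a constant $\ell$, its *level*. By continuity of $\rho$, the lake is a whole component of $\{F>\ell\}$.

**Lemma 10.** *Let $F\in C^2(\overline\Omega)$ have no critical value in $(s,s']$. If $W$ is a component of $\{F>s\}$, then $W\cap\{F>s'\}$ is nonempty and connected.*

*Proof.* Any path in $W$ lies in $\{F>s''\}$ for some $s''\in(s,s')$. By a partition of unity, there is a $C^1$ vector field on $\overline\Omega$, tangent to $\partial\Omega$, along which the derivative of $F$ is nonnegative everywhere and at least $1$ where $s''\le F\le s'$.

Its forward flow preserves $W$ and $\{F>s'\}$. In finite time it carries the path into $W\cap\{F>s'\}$. Applied to a constant path, this gives nonemptiness. Applied to a path joining two points of $W\cap\{F>s'\}$, it gives connectedness. ∎

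By Lemma 6, it suffices to show that $\mathcal L$ is a single point. Suppose instead that $\rho_1,\rho_2\in\mathcal L$ and $\rho_2(x_0)>\rho_1(x_0)$ for some $x_0\in\Omega$.

*Step 1: a lake that distinguishes the two limits.* Let $W$ be the lake of $\rho_2$ containing $x_0$, and let $\ell$ be its level. Then $\rho_1\le\rho_2$ on $W$. Otherwise a lake of $\rho_1$ with level below $\ell$ would meet $W$, hence contain $W$, and this would force $\rho_1(x_0)>\rho_2(x_0)$. So we can fix $m_1$ with
$$\int_W\rho_1<m_1<\int_W\rho_2 .$$

For $\ell<s<F(x_0)$, let $W_s$ be the component of $\{F>s\}$ containing $x_0$. These sets increase to $W$ as $s\downarrow\ell$.

By Sard's theorem in $\Omega$ and on $\partial\Omega$, the critical values of $F$ form a compact null set. This is where $F\in C^3$ is used. We can therefore choose $\ell<s_1<s_2<F(x_0)$ such that $[s_1,s_2]$ contains no critical value and
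$$\int_{W_{s_2}}h^{-1}(F-s_2)>m_1.\tag{21}$$

Let $\vartheta$ be smooth and nondecreasing from $0$ to $1$, with $\vartheta'$ compactly supported in $(s_1,s_2)$. Put
$$\varphi=\vartheta(F)1_{W_{s_1}} .$$
This function extends to $C^1(\overline\Omega)$, and
$$\int\rho_1\varphi<m_1<\int\rho_2\varphi.\tag{22}$$

*Step 2: $\varphi$ is a separator for every equilibrium $\rho$ with $\int\rho\varphi\le m_1$.* The set $\operatorname{supp}\nabla\varphi$ contains no critical point. Suppose it meets $\operatorname{supp}\rho$. Then $\rho(y)>0$ at some $y\in W_{s_1}$ with $F(y)<s_2$.

Let $\ell'<F(y)$ be the level of the lake containing $y$, and pick $s$ with $\max(\ell',s_1)<s<F(y)$. By Lemma 10, $W_{s_1}\cap\{F>s\}$ is connected. It contains $y$, so it lies in that lake. It also contains $W_{s_2}$. Hence $h(\rho)\ge F-s_2$ on $W_{s_2}$, and (21) gives $\int\rho\varphi>m_1$, a contradiction.

*Step 3: conclusion.* Cover the compact set $\{\rho\in\mathcal L:\int\rho\varphi\le m_1\}$ by finitely many of the open balls given by Lemma 9. Put $m_\varphi(t)=\int\rho(t)\varphi$. By compactness of $\mathcal Z$, for all large $t$ with $m_\varphi(t)\le m_1$, the state lies in one of these balls. Therefore
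$$\Big|\frac d{dt}\min\{m_\varphi(t),m_1\}\Big|\le CG(t)^2$$
for almost every large $t$.

By Proposition 5, $\min\{m_\varphi(t),m_1\}$ converges as $t\to\infty$. By (22), it has two different limit points. This contradiction proves Theorem 2. ∎

## 8. Proof of Theorem 3

If $M=0$, Theorem 1(b) and (c) apply. So assume $M\neq0$. Fix $Z_*\in\mathcal L$ and write $F_*=F_{Z_*}$.

*Step 1: a finite family of separators.* The only possible interior critical value of $F_*$ is $0$. An analytic function on a compact analytic manifold has finitely many critical values [19]. So $F_*$ has finitely many critical values.

By Lemma 10, for each $s$, every component of $\{F_*>s\}$ reaches a fixed higher level, and therefore contains a ball of fixed radius. So there are finitely many such components.

Let $s<s'$ be consecutive critical values. By Lemma 10 again, each component of $\{F_*>s\}$ contains at most one lake of $\rho_*$ with level in $[s,s')$. A lake with level below $\min F_*$ is all of $\Omega$. Hence $\rho_*$ has finitely many lakes.

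List the critical values and the lake levels together as $a_1<\dots<a_n$. For $j<n$, choose $\vartheta_j$ smooth and nondecreasing from $0$ to $1$, with $\vartheta_j'$ compactly supported in $(a_j,a_{j+1})$. For each component $W$ of $\{F_*>a_j\}$, put
$$\varphi_{j,W}=\vartheta_j(F_*)1_W .$$
Let $\mathcal S$ be the finite family of those $\varphi_{j,W}$ that are separators for $Z_*$.

*Step 2: comparison.* Let $Z=(\rho,M)\in\mathcal Z$ be an equilibrium with
$$\int\rho\varphi=\int\rho_*\varphi\qquad\text{for all }\varphi\in\mathcal S.\tag{23}$$
Put $\delta=\|F_Z-F_*\|_\infty$. We claim that
$$h(\rho)\le h(\rho_*)+2\delta\quad\text{in }\Omega.\tag{24}$$

Suppose (24) fails at $x$. Let $\ell$ be the level of the lake of $\rho$ containing $x$, and put $s=\ell+\delta$. Then
$$s<F_*(x)-h(\rho_*(x)).\tag{25}$$
The component of $\{F_*>s\}$ containing $x$ lies in that lake, and $h(\rho)\ge F_*-s$ on it.

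If $s<a_1$, this component is $\Omega$, while $h(\rho_*)\le F_*-a_1$. So $\rho>\rho_*$ everywhere, which contradicts the equality of masses.

Otherwise $a_j\le s<a_{j+1}$ for some $j$. Let $W$ be the component of $\{F_*>a_j\}$ containing $x$. By Lemma 10, $W\cap\{F_*>s\}$ is connected, so $h(\rho)\ge(F_*-s)_+$ on $W$.

A lake of $\rho_*$ that meets $W$ and has level at most $a_j$ would contain $W$, contradicting (25). So every lake of $\rho_*$ meeting $W$ has level at least $a_{j+1}$. Thus $h(\rho_*)\le(F_*-a_{j+1})_+$ on $W$.

It follows that $\varphi_{j,W}\in\mathcal S$ and $\int\rho\varphi_{j,W}>\int\rho_*\varphi_{j,W}$. This contradicts (23) and proves (24).

Every equilibrium in $\mathcal Z$ satisfies $h(\rho)\le h(m/|\Omega|)+\frac12R^2L^2$. Since $\gamma\le2$, the function $h^{-1}$ is Lipschitz on bounded subsets of $[0,\infty)$. So (24) and the equality of masses give
$$\|\rho-\rho_*\|_1=2\int(\rho-\rho_*)_+\le C_1\delta,\qquad C_1=C_1(\Omega,a,\gamma,m,R).\tag{26}$$

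*Step 3: $Z_*$ is isolated among equilibria satisfying (23).* In this step, constants depend only on $\Omega,m,R$. We have
$$0\le I(\rho)-I_B\le mL^2,\qquad|I(\rho)-I(\rho_*)|\le C\|\rho-\rho_*\|_1,\qquad|x_\rho-x_{\rho_*}|\le C\Lambda^{-1}\|\rho-\rho_*\|_1 .$$
For large $\Lambda$, the eigenvalues of $I(\rho)$ and $I(\rho_*)$ are at least $\Lambda$, with gaps at least $\Lambda/2$.

The vectors $M$ and $M_*$ are eigenvectors of $I(\rho)$ and $I(\rho_*)$, and they have the same length. If $Z$ is close to $Z_*$, perturbation of a simple eigenvector gives
$$|M-M_*|\le C|M|\Lambda^{-1}\|\rho-\rho_*\|_1.\tag{27}$$
Since $|M|\le RA_1$, it follows that $|\varpi-\varpi_*|\le C\Lambda^{-1}\|\rho-\rho_*\|_1$. Hence
$$\delta\le C_2\Lambda^{-1}\|\rho-\rho_*\|_1 .$$
Take $\Lambda>C_1C_2$. Then (26) forces $\rho=\rho_*$, and (27) forces $M=M_*$.

*Step 4: conclusion.* Suppose $Z(t)$ does not converge to $Z_*$. For every small $\varepsilon>0$, there are then times $t_n<t_n'$ tending to infinity such that
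$$Z(t_n)\to Z_*,\qquad d(Z(t),Z_*)<\varepsilon\ \text{ on }[t_n,t_n'),\qquad d(Z(t_n'),Z_*)=\varepsilon .$$
Take $\varepsilon$ small enough for Step 3, and for Lemma 9 to apply to every $\varphi\in\mathcal S$. Then
$$\Big|\int\big(\rho(t_n')-\rho(t_n)\big)\varphi\Big|\le C\int_{t_n}^\infty G^2\to0\qquad(\varphi\in\mathcal S).$$
A limit point of $Z(t_n')$ is therefore an equilibrium that satisfies (23) and lies at distance $\varepsilon$ from $Z_*$. This contradicts Step 3.

So $Z(t)\to Z_*$, and Lemma 6 and (2) complete the proof. ∎
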